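\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6in,8.5in},centering]{geometry}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Err}{\mathit{Error}}
\newcommand{\topic}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip\noindent}

\title{Training a Large Scale Voting Classifier\\ with Optimal Error and Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2009 Neven, Denchev, Rose and Macready introduced QBoost, which assembles a thresholded sum of weak classifiers from a sequence of small quadratic binary programs. In their experiments it was more accurate and more compact than AdaBoost. Here we give a training method of the same kind for which both quantities are provably optimal in the worst case, up to constant factors. Given $S$ examples and a weak learner with edge $\gamma$ over a dictionary of VC dimension $d$, it returns an unweighted vote of $O(\gamma^{-2}\ln(e\gamma^2S/d))$ weak classifiers. With probability $1-\delta$ this vote has generalization error $O(d/(\gamma^2S)+\ln(1/\delta)/S)$. The best previous bound for a voting classifier has an additional factor $\ln(\gamma^2S/d)$ in the first term, which AdaBoost cannot avoid. The optimal rate had been reached only by other kinds of classifier, such as majorities of majorities, and it was an open question whether a single vote can reach it. Our guarantee extends to noisy data, and it holds for every size and quality of the binary solver. The main tool is an inequality for the real-valued residuals of classifiers trained on random halves of the data.
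\end{abstract}

\section{Baseline System}

The strong classifiers of \cite{NDRM08,NDRM09} have the form
\begin{equation}\label{eq:vote}
H(x)=\sign\left(\sum_{t=1}^{T}h_t(x)\right),
\end{equation}
where the weak classifiers $h_t:x\mapsto\{-1,+1\}$ come from a dictionary $\Hc$. We allow a weak classifier to occur more than once. A large dictionary cannot be treated in one optimization, so QBoost \cite{NDRM09} works with windows of $Q$ candidates. In each window it chooses binary weights $w\in\{0,1\}^Q$ that minimize a quadratic loss plus a penalty $\lambda\|w\|_0$. This is the input format of an adiabatic quantum optimizer. We keep both the form (\ref{eq:vote}) and the format of the optimization.

The training examples $z_s=(x_s,y_s)$, $s=1,\dots,S$, with $y_s\in\{-1,+1\}$, are drawn independently from an unknown distribution $P$. The generalization error $\Err_{test}$ is the probability under $P$ that $y\sum_th_t(x)\le0$, so ties count as mistakes. The dictionary may be infinite and has VC dimension at most $d$, where $d\ge1$. We write $\conv\Hc$ for the set of finite convex combinations of its members and call $yf(x)$ the margin of $f\in\conv\Hc$. We put $u_+=\max\{u,0\}$ and make the usual measurability assumptions.

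The dictionary is accessed through a weak learner, which receives a list of examples with probability weights $p(s)$ and returns some $h\in\Hc$. Fix $0<\gamma\le1$. We treat two situations.
\begin{enumerate}
\item[(A)] \emph{Weak-to-strong learning.} On every weighting of examples drawn from $P$, the answer has edge $\sum_sp(s)y_sh(x_s)\ge\gamma$. Otherwise it is arbitrary. Here we set $\Lambda=0$.
\item[(B)] \emph{Noisy data.} The distribution $P$ is arbitrary and the answer has the smallest weighted error in the dictionary, as in \cite{NDRM09}. Here $\Lambda$ is the smallest hinge loss on the training set,
\[
\Lambda=\min_{f\in\conv\Hc}\ \sum_{s=1}^S\left(1-\frac{y_sf(x_s)}{\gamma}\right)_+ .
\]
\end{enumerate}
In both situations there are numbers $\xi_s\ge0$ with $\sum_s\xi_s=\Lambda$ such that every answer, on any part of the training set, satisfies
\begin{equation}\label{eq:edge}
\sum_sp(s)y_sh(x_s)\ \ge\ \gamma\Big(1-\sum_sp(s)\xi_s\Big).
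\end{equation}
In (A) take $\xi_s=0$. In (B) take the hinge losses of a minimizer $f$, and note that the best weak classifier has at least the edge of $f$. Throughout we abbreviate
\[
D=\frac d{\gamma^2},\qquad b=1+\ln\frac SD,\qquad B=D+8\Lambda .
\]
We assume $S\ge\max\{D,3\}$, since our error bound is trivial otherwise. Thus $b\ge1$ and $Se^{-b}\le D$.

\section{Comparison to QBoost, AdaBoost and their successors}

The theoretical argument given for QBoost in \cite{NDRM09} bounds the gap between test and training error by a quantity of order $\sqrt{dT/S}$, up to logarithmic factors. No bound is given on $T$ or on the training error.

Much more is now known about situation (A). Larsen and Ritzert \cite{LR22} showed that the optimal worst-case error at confidence $1-\delta$ is
\begin{equation}\label{eq:opt}
\Theta\left(\frac{D+\ln(1/\delta)}S\right).
\end{equation}
Their lower bound applies to every learning algorithm, provided $\gamma$ is below a constant and $d$ is at least a constant times $\ln(1/\gamma)$. Their algorithm trains many voting classifiers, takes the sign of each, and lets these signs vote again. The later optimal boosting methods \cite{Lar23,HL25,CLZ26} also have two layers of thresholds, so none of them is of the form (\ref{eq:vote}), even with real weights.

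Larsen and Ritzert raised the possibility that the second layer is necessary. Da Cunha, Larsen and Ritzert \cite{CLR25} asked explicitly whether a single vote can attain (\ref{eq:opt}). After progress in \cite{CLR25,HL25}, the best bound we know of for a single vote is that of H{\o}gsgaard \cite{Hog26}, who proved that AdaBoost has error $O((bD+\ln(1/\delta))/S)$. For AdaBoost the factor $b$ cannot be removed, in the above range of $\gamma$ and $d$ and for $S$ up to doubly exponential in $d$ \cite{HLR23}. Our main result removes it by a different training method.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds in situations (A) and (B), for every $0<\delta<1$, every window size $Q\ge1$ and every solver. Algorithm~\ref{alg:outer} returns a classifier of the form (\ref{eq:vote}) with $T=\lceil128\,b/\gamma^2\rceil$ terms. With probability at least $1-\delta$ over the data and the algorithm,
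\begin{equation}\label{eq:main}
\Err_{test}\ \le\ C\left(\frac\Lambda S+\frac d{\gamma^2S}+\frac{\ln(4/\delta)}S\right).
\end{equation}
Training consists of $O(\min\{1/\gamma,\ln^2S\}\ln(4/\delta))$ runs of an inner loop, which can be executed in parallel. Each run has at most $\lceil8b/\gamma^2\rceil$ iterations, with one call to the weak learner and one $Q$-variable quadratic binary program per iteration.
\end{theorem}

In situation (A) this matches (\ref{eq:opt}) and answers the question of \cite{CLR25} affirmatively. Section~\ref{sec:size} shows that $T$ is optimal too. Table~\ref{tab} compares the guarantees. In situation (B), the inequality $(1-u)_+\le(1-u/2)^2$ gives $\Lambda\le\sum_s(f(x_s)/(2\gamma)-y_s)^2$ for every $f\in\conv\Hc$. So (\ref{eq:main}) also bounds the test error in terms of the best quadratic training loss.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\hline
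Method & Output & $S\cdot\Err_{test}$ & Weak classifiers\\
\hline
Sampled boosting \cite{CLR25} & one vote & $\gamma^{-4}(d+\ln\frac1\gamma)\ln\frac S\delta$ & $\gamma^{-2}\ln\frac S\delta$\\[2pt]
AdaBoost \cite{Hog26} & one vote & $D\ln\frac{eS}D+\ln\frac1\delta$ & $\gamma^{-2}\ln S$\\[2pt]
Bagged AdaBoost \cite{Lar23} & vote of votes & $D+\ln\frac1\delta$ & $\gamma^{-2}\ln S\,\ln\frac S\delta$\\[2pt]
Theorem~\ref{thm:main} & one vote & $D+\ln\frac1\delta$ & $\gamma^{-2}\ln\frac{eS}D$\\[2pt]
\hline
\end{tabular}
\caption{Upper bounds in situation (A), up to constant factors, with $D=d/\gamma^2$.}
\label{tab}
\end{table}

We will average the scores of several votes before taking any sign, so that the result is again a single vote. The difficulty is that a correct score may have margin only about $\gamma$, while a wrong one may have margin $-1$. A fraction of about $\gamma$ of wrong members can therefore overturn the average, and it is not enough to show that most members are right. We have to control the size of their mistakes.

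\section{Large scale training on half-samples}

Like QBoost, the method has an inner and an outer loop. The inner loop receives a sublist $A$ of the training set, called a bag, and builds a vote with large margins on it. Its sample weights are capped, an idea from MadaBoost \cite{DW00} and SmoothBoost \cite{Ser03} that was applied to arbitrary label noise in \cite{KK09}.

\begin{algorithm}[h]
\caption{(Inner Loop)}\label{alg:inner}
\begin{algorithmic}[1]
\REQUIRE Bag $A$, parameters $\gamma,b,Q$
\ENSURE List of weak classifiers and its average $f_A\in\conv\Hc$
\STATE If $A$ is empty, return one weak classifier fixed in advance
\STATE Start with an empty list, of length $t=0$ and sum $F=0$
\WHILE{$t<8b/\gamma^2$}
\STATE For $s\in A$ put $\zeta_s=\gamma^2t/4-\gamma y_sF(x_s)/2-b$ and $p(s)\propto\min\{1,e^{\zeta_s}\}$
\STATE Obtain $h_1$ from the weak learner, and fill the window with any $h_2,\dots,h_Q\in\Hc$
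\STATE Ask the solver for $w\in\{0,1\}^Q$ with a small value of
\[
J(w)=\sum_{s\in A}p(s)\Big(\gamma\sum_{i=1}^Qw_ih_i(x_s)-y_s\Big)^2+\gamma^2\|w\|_0
\]
\STATE With $w^{(1)}=(1,0,\dots,0)$, keep $w$ if $1\le\|w\|_0\le2/\gamma$ and $J(w)\le\max\{1,J(w^{(1)})\}$; otherwise replace it by $w^{(1)}$
\STATE Append the $h_i$ with $w_i=1$ to the list, and update $t$ and $F$
\ENDWHILE
\STATE Return the list and $f_A=F/t$
\end{algorithmic}
\end{algorithm}

The function $J$ is the QBoost objective with sample weights, scale factor $\gamma$ and regularization strength $\lambda=\gamma^2$. A good solver may add many weak classifiers in one iteration. Step 7 protects the algorithm against a poor one. The weak learner, the choice of the window and the solver may all be randomized. We require only that each run depends on nothing but its own bag and fresh randomness.

We measure the failure of $f$ to reach margin $\gamma/4$ by the residual
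\begin{equation}\label{eq:res}
r(f,z)=\left(1-\frac{4yf(x)}\gamma\right)_+\ \in\ \left[0,\frac5\gamma\right].
\end{equation}

\begin{lemma}\label{lem:inner}
For every bag $A$, every run of the inner loop satisfies $\sum_{s\in A}r(f_A,z_s)\le B$.
\end{lemma}

\begin{proof}
Assume that $A$ is not empty. Let $\psi(\zeta)=e^\zeta$ for $\zeta\le0$ and $\psi(\zeta)=1+\zeta$ for $\zeta\ge0$. Its derivative $\psi'(\zeta)=\min\{1,e^\zeta\}$ satisfies $\psi'(\zeta+u)\le\psi'(\zeta)e^u$ for $u\ge0$, and the reverse inequality for $u\le0$. Integration gives, for all real $u$,
\begin{equation}\label{eq:psi}
\psi(\zeta+u)-\psi(\zeta)\le\psi'(\zeta)(e^u-1).
\end{equation}
The potential $\Phi=\sum_{s\in A}\psi(\zeta_s)$ starts at $|A|e^{-b}\le D$.

Consider one iteration, with $w$ as it stands after step 7. Put $v_s=\sum_iw_ih_i(x_s)$ and $\alpha=\gamma^2\|w\|_0/4$. Then $\zeta_s$ changes by $u_s=\alpha-\gamma y_sv_s/2$, and step 7 ensures $\alpha\le1/2$ and $|\gamma v_s/2|\le1$. From $e^u\le1+u+u^2$ for $|u|\le1$ we get $e^{-\gamma y_sv_s/2}\le\frac34+\frac14(\gamma v_s-y_s)^2$. Since $e^\alpha(1-\alpha)\le1$ and $e^\alpha\le2$,
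\[
\sum_sp(s)e^{u_s}\ \le\ e^\alpha\left(1-\alpha+\frac{J(w)-1}4\right)\ \le\ 1+\frac{(J(w)-1)_+}2 .
\]
By (\ref{eq:edge}),
\[
J(w^{(1)})-1=2\gamma^2-2\gamma\sum_sp(s)y_sh_1(x_s)\le2\gamma^2\sum_sp(s)\xi_s ,
\]
and by step 7 the same bound holds for $(J(w)-1)_+$. As $p(s)$ is proportional to $\psi'(\zeta_s)$, inequality (\ref{eq:psi}) shows that $\Phi$ increases by at most $\gamma^2\sum_{s\in A}\psi'(\zeta_s)\xi_s\le\gamma^2\Lambda$.

If the final list has length $t$, there were at most $t$ iterations, so $\Phi\le D+\gamma^2t\Lambda$. At that point $\gamma^2t/8\ge b\ge1$, and hence $\zeta_s\ge(\gamma^2t/8)(1-4y_sf_A(x_s)/\gamma)$. Using $\psi(\zeta)\ge\zeta_+$ we obtain $\sum_{s\in A}r(f_A,z_s)\le8\Phi/(\gamma^2t)\le D+8\Lambda$.
\end{proof}

The outer loop runs the inner loop on random halves of the data, a form of bagging \cite{Bre96}. It pools the resulting weak classifiers and thins the pool by sampling, as in \cite{SFBL98}. A few candidates are made in this way from prefixes of random length, and a validation set decides among them. The parameters are
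\[
n_0=\Big\lfloor\frac S3\Big\rfloor,\qquad
K=\Big\lceil\log_2\frac4\delta\Big\rceil,\qquad
k=\Big\lceil\min\Big\{\frac{20}\gamma,\ \ln^2(4S)\Big\}\Big\rceil,\qquad
T=\Big\lceil\frac{128\,b}{\gamma^2}\Big\rceil .
\]

\begin{algorithm}[h]
\caption{(Outer Loop)}\label{alg:outer}
\begin{algorithmic}[1]
\REQUIRE Examples $z_1,\dots,z_S$, parameters $\gamma,d,\delta,Q$
\ENSURE Strong classifier of the form (\ref{eq:vote})
\FOR{$c=1$ to $K$}
\STATE Draw $n$ uniformly from $\{n_0,\dots,2n_0-1\}$ and let $Z=(z_1,\dots,z_n)$
\STATE Form $k$ independent bags, each containing every entry of $Z$ independently with probability $1/2$, and shuffle each bag
\STATE Run Algorithm~\ref{alg:inner} on each bag, obtaining $k$ lists with averages $f_1,\dots,f_k$
\STATE Draw $h_1,\dots,h_T$ independently, each as a uniform entry of a uniformly chosen list, and set $H_c=\sign(\sum_th_t)$
\ENDFOR
\STATE Return the $H_c$ with the fewest mistakes on the last $n_0$ examples
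\end{algorithmic}
\end{algorithm}

The claims of Theorem~\ref{thm:main} about size and training effort can be read off the algorithms. It remains to prove (\ref{eq:main}).

\section{Performance analysis}

We use two standard facts about independent uniform signs $\sigma_1,\dots,\sigma_n$. The contraction inequality \cite[Lemma 26.9]{SB14} states that for a bounded set $U\subset\mathbb R^n$ and 1-Lipschitz functions $\varphi_s$,
\begin{equation}\label{eq:contr}
\E\sup_{u\in U}\sum_s\sigma_s\varphi_s(u_s)\le\E\sup_{u\in U}\sum_s\sigma_su_s .
\end{equation}
Furthermore, there is an absolute constant $\kappa$ such that for all inputs $x_s$ and all $a\in\mathbb R^n$,
\begin{equation}\label{eq:rad}
\E\sup_{f\in\conv\Hc}\sum_s\sigma_sa_sf(x_s)=\E\sup_{h\in\Hc}\sum_s\sigma_sa_sh(x_s)\le\kappa\sqrt d\,\|a\|_2 .
\end{equation}
Indeed, by Haussler's theorem \cite{Hau95} the logarithm of the covering number of $\Hc$ at radius $u\le2$ in $L_2(\mu)$ is $O(d\ln(4/u))$ for every probability measure $\mu$. Dudley's entropy integral \cite{Dud67} with $\mu(s)=a_s^2/\|a\|_2^2$ then gives (\ref{eq:rad}).

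\topic{An inequality for half-samples}
The bits that decide membership in a bag are themselves uniform signs. This lets us compare the loss outside the bag with the loss inside it, under any fixed weighting of the examples.

\begin{lemma}\label{lem:half}
Fix $n$ examples and a $\beta$-Lipschitz function $\varphi:\mathbb R\to[0,\infty)$. Let $A$ be a uniformly random subset of $\{1,\dots,n\}$, and let $f_A\in\conv\Hc$ be obtained from $A$ by any randomized rule. Put $\rho_s=\varphi(y_sf_A(x_s))$ and $m_s=\E[\rho_s\mid s\notin A]$. Then for every nonrandom $a\in[0,\infty)^n$,
\begin{equation}\label{eq:half}
\sum_{s=1}^na_sm_s\ \le\ 2\,\E\sum_{s\in A}a_s\rho_s+2\kappa\beta\sqrt d\,\|a\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_s=+1$ if $s\notin A$ and $\sigma_s=-1$ otherwise. Then
\[
m_s=2\,\E[\rho_s\mathbf 1_{s\notin A}]=2\,\E[\rho_s\mathbf 1_{s\in A}]+2\,\E[\sigma_s\rho_s].
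\]
Multiply by $a_s$ and sum. Indices with $a_s=0$ can be dropped, and for the others the map $u\mapsto a_s\varphi(y_su/(\beta a_s))$ is 1-Lipschitz. Applying (\ref{eq:contr}) with $u_s=\beta a_sf(x_s)$, and then (\ref{eq:rad}), gives
\[
\E\sum_s\sigma_sa_s\rho_s\le\E\sup_{f\in\conv\Hc}\sum_s\sigma_sa_s\varphi(y_sf(x_s))\le\kappa\beta\sqrt d\,\|a\|_2 .\qedhere
\]
\end{proof}

The vector $m$ is an expectation, so we may choose $a$ as a function of $m$. Then (\ref{eq:half}) bounds $m$ in terms of itself, with no dependence on $n$. The closest precedents concern binary-valued classifiers. A second-moment bound on their pointwise error probability appears in \cite{AHLZ24,RZ26}. Montasser \cite{Mon26} turns it into a leave-one-out bound for bagging, and Hanneke and Shaeiri \cite{HS26} take majorities over random subsets of random prefixes. Lemma~\ref{lem:half} applies to unclipped real residuals, which is what the averaging of scores requires.

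\topic{Leave-one-out error of a candidate}
For the next two lemmas, fix the training set and a list $Z$ of $n\le S$ of its examples, numbered $1,\dots,n$. Let $A$ be a uniformly random subset of $Z$, and let $f_A$ be the output of the inner loop on the shuffled bag. Put $\rho_s=r(f_A,z_s)$ and $m_s=\E[\rho_s\mid s\notin A]$.

We first show that residuals large enough to dominate an average of $k$ terms are rare. At this coarse scale the sampling argument of \cite{SFBL98} suffices, because our choice of $k$ absorbs its logarithms.

\begin{lemma}\label{lem:large}
$k\cdot\E\,\#\{s\notin A:\rho_s>k/4\}\le24600\,B$.
\end{lemma}

\begin{proof}
If $k\ge20/\gamma$, the set is empty by (\ref{eq:res}). Otherwise $k\ge\ln^2(4S)$ and $\Delta=k\gamma/64<1$. Let $\nu=\lceil2\ln(4S)/\Delta^2\rceil\le3\ln(4S)/\Delta^2$.

Given $f\in\conv\Hc$, draw $\nu$ weak classifiers independently according to its coefficients, and let $f'$ be their average. By Hoeffding's inequality, the probability that $|f'(x_s)-f(x_s)|\ge\Delta$ for some $s$ is at most $2ne^{-\nu\Delta^2/2}\le1/2$. So there is an $f'$ with all these differences below $\Delta$. The set $V=\{s:y_sf'(x_s)<\gamma/4-3\Delta\}$ then satisfies
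\[
\{s:r(f,z_s)>k/4\}\ \subseteq\ V\ \subseteq\ \{s:r(f,z_s)>k/8\},
\]
because the two outer sets consist of the examples with margin below $\gamma/4-4\Delta$ and $\gamma/4-2\Delta$, respectively.

Let $\mathcal V$ be the family of all sets $V$ defined in this way by averages of $\nu$ weak classifiers. It does not depend on $A$. By Sauer's lemma $\Hc$ has at most $(n+1)^d$ restrictions to $Z$, so $|\mathcal V|\le(4S)^{d\nu}$. For a fixed $V$, the variable $X_V=|V\setminus A|-3|V\cap A|$ satisfies
\[
\E\,e^{X_V/2}=\left(\frac{e^{1/2}+e^{-3/2}}2\right)^{|V|}\le1 .
\]
Jensen's inequality therefore gives
\[
\E\max_{V\in\mathcal V}X_V\le2\ln|\mathcal V|\le\frac{6d\ln^2(4S)}{\Delta^2}\le\frac{24576\,D}k .
\]
For the set $V$ belonging to $f_A$, Lemma~\ref{lem:inner} gives $|V\cap A|\le8B/k$. The count in the statement is at most $|V\setminus A|\le\max_{V'\in\mathcal V}X_{V'}+24B/k$. Taking expectations and using $D\le B$ completes the proof.
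\end{proof}

For a list $Z'$ and an example $z$, let $\pi(Z',z)$ be the probability that the candidate built from $Z'$ by steps 3--5 of Algorithm~\ref{alg:outer} errs on $z$. Since the bags are shuffled, it does not depend on the order of $Z'$. Let $Z^{-s}$ denote $Z$ without its $s$-th entry.

\begin{lemma}\label{lem:loo}
$\sum_{s=1}^n\pi(Z^{-s},z_s)\le C_1B$, where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Fix $s$. A bag drawn from $Z^{-s}$ is distributed as $A$ conditioned on $s\notin A$. The residuals $r_j=r(f_j,z_s)$, $j=1,\dots,k$, are therefore independent copies of $\rho_s$ under this conditioning, each with mean $m_s$. Put $R=\sum_jr_j$. We distinguish three cases.

First suppose $R\le k/2$. Since $y_sf_j(x_s)\ge(\gamma/4)(1-r_j)$, the average of the $f_j$ has margin at least $\gamma/8$ on $z_s$. Given the lists, the signs $y_sh_t(x_s)$ of step 5 are independent and have this margin as their mean. By Hoeffding's inequality the candidate errs with probability at most $e^{-T\gamma^2/128}\le e^{-b}$.

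Second, some $r_j$ may exceed $k/4$. This has probability at most $2k\Pr[s\notin A,\ \rho_s>k/4]$.

In the remaining case $R>k/2$ and all $r_j\le k/4$, so that
\[
\sum_{j\ne l}r_jr_l=\sum_jr_j(R-r_j)\ge\frac{Rk}4\ge\frac{k^2}8 .
\]
The unconditional mean of the left side is $k(k-1)m_s^2$. By Markov's inequality this case has probability at most $8m_s^2$, and hence at most $8a_s^2$, where $a_s=\min\{m_s,1\}$.

Adding the three cases, summing over $s$ and using Lemma~\ref{lem:large} and $ne^{-b}\le D$, we find
\begin{equation}\label{eq:three}
\sum_s\pi(Z^{-s},z_s)\le D+49200\,B+8\|a\|_2^2 .
\end{equation}
Now apply Lemma~\ref{lem:half} with this $a$ and $\beta=4/\gamma$. Since $a_s\le1$, Lemma~\ref{lem:inner} bounds the sum over the bag by $B$. Thus
\[
\|a\|_2^2\le\sum_sa_sm_s\le2B+8\kappa\sqrt D\,\|a\|_2\le2B+32\kappa^2D+\tfrac12\|a\|_2^2 .
\]
It follows that $\|a\|_2^2\le4B+64\kappa^2D$, and inserting this in (\ref{eq:three}) proves the lemma.
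\end{proof}

\topic{From leave-one-out error to test error}
The last step uses known ideas. The forward and backward martingales are those of Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy \cite{ACSZ23}. A majority over prefixes would introduce a second layer of thresholds, so we select one prefix by validation, as Pabbaraju \cite{Pab26} does in list learning. We need the following inequalities for a random variable $X\in[0,1]$ with mean $\mu$:
\begin{equation}\label{eq:mgf}
\E\,e^{X-2\mu}\le1,\qquad\E\,e^{\mu/2-X}\le1 .
\end{equation}
They follow from $e^u\le1+2u$ and $e^{-u}\le1-u/2$ on $[0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L=\ln(4/\delta)$, $M=C_1B$ and $Z_n=(z_1,\dots,z_n)$. All sums over $n$ run from $n_0$ to $2n_0-1$. Define
\[
\varepsilon_n=\E_{z\sim P}\,\pi(Z_n,z),\qquad
\ell_n=\pi(Z_n,z_{n+1}),\qquad
q_n=\frac1{n+1}\sum_{s=1}^{n+1}\pi(Z_{n+1}^{-s},z_s).
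\]
By Lemma~\ref{lem:loo}, $\sum_nq_n\le M$ almost surely. This is a pointwise bound, so it does no harm that $M$ depends on the data in situation (B).

Given $Z_n$, the variable $\ell_n$ has mean $\varepsilon_n$. Successive conditioning and (\ref{eq:mgf}) give $\E\exp\sum_n(\varepsilon_n/2-\ell_n)\le1$. By Markov's inequality, $\sum_n\varepsilon_n\le2\sum_n\ell_n+2L$ except with probability $\delta/4$.

Next let $\mathcal G_n$ be the $\sigma$-field generated by the unordered multiset $\{z_1,\dots,z_{n+1}\}$ and by $z_{n+2},\dots,z_S$. Given $\mathcal G_n$, the example $z_{n+1}$ is a uniform member of that multiset, so $\E[\ell_n\mid\mathcal G_n]=q_n$. The variable $q_n$ and all $\ell_{n'},q_{n'}$ with $n'>n$ are $\mathcal G_n$-measurable. Conditioning on $\mathcal G_{n_0},\mathcal G_{n_0+1},\dots$ in turn gives $\E\exp\sum_n(\ell_n-2q_n)\le1$. Hence $\sum_n\ell_n\le2M+L$ except with probability $\delta/4$. Outside these two events,
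\[
\frac1{n_0}\sum_n\varepsilon_n\le\frac{4(M+L)}{n_0}.
\]
Given the data, the $K$ candidates are independent, and the left side is the expected test error of each. By Markov's inequality, except with a further probability $2^{-K}\le\delta/4$, some candidate $H_*$ has test error $E_*\le8(M+L)/n_0$.

The last $n_0$ examples are independent of all candidates. Let $H_c$ have test error $E_c$ and make $W_c$ mistakes on these examples. By (\ref{eq:mgf}), each of the inequalities
\[
W_c\le2n_0E_c+3L,\qquad n_0E_c\le2W_c+6L
\]
fails with probability at most $e^{-3L}$. As $K\le4/\delta$, they hold for all $c$ except with probability $2Ke^{-3L}\le\delta/4$. The selected candidate makes at most $W_*$ validation mistakes. So with probability at least $1-\delta$,
\[
n_0\,\Err_{test}\le2W_*+6L\le4n_0E_*+12L\le32M+44L .
\]
Since $n_0\ge S/5$ and $M=C_1(D+8\Lambda)$, this proves (\ref{eq:main}).
\end{proof}

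\section{Scaling analysis of the classifier size}\label{sec:size}

One might hope that exact L0-norm minimization would give a much smaller classifier than random thinning. In the worst case it cannot. Lower bounds of this order on the size of a majority vote go back to Freund \cite{Fre95}. We give a short version, by a standard testing argument, that keeps track of the size of the dictionary.

\begin{proposition}\label{prop:size}
Let $0<\gamma\le1/4$, $0<\varepsilon<1/8$ and $N=\lceil2\gamma^{-2}\ln(1/\varepsilon)\rceil$. There is an instance of situation (A) with $|\Hc|=N$ in which every function of $T$ members of $\Hc$ that has test error at most $\varepsilon$ satisfies
\[
T\ge\frac1{5\gamma^2}\ln\frac1{8\varepsilon}.
\]
\end{proposition}

\begin{proof}
Let $\Hc$ consist of the coordinate functions on $\{-1,+1\}^N$. Under an auxiliary distribution $P_0$, let $y$ be uniform and, given $y$, let the products $yh(x)$, $h\in\Hc$, be independent with mean $2\gamma$. Let $P$ be $P_0$ conditioned on the event that these products have average at least $\gamma$. Under $P$ the uniform vote has margin at least $\gamma$ everywhere, so the best coordinate has edge at least $\gamma$ on every weighting.

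By Hoeffding's inequality the conditioning removes mass at most $e^{-N\gamma^2/2}\le\varepsilon$. A classifier with error at most $\varepsilon$ under $P$ therefore has error at most $2\varepsilon$ under $P_0$. We may assume that its $T$ coordinates are distinct. Let $\mu_\pm$ be their joint distribution under $P_0$ given $y=\pm1$. The error is at least the Bayes error, so by the Cauchy--Schwarz inequality
\[
2\varepsilon\ge\frac12\sum_u\min\{\mu_+(u),\mu_-(u)\}
\ge\frac14\Big(\sum_u\sqrt{\mu_+(u)\mu_-(u)}\Big)^2
=\frac{(1-4\gamma^2)^T}4\ge\frac{e^{-5\gamma^2T}}4 .\qedhere
\]
\end{proof}

For fixed $\delta$, Theorem~\ref{thm:main} reaches error $\varepsilon$ in situation (A) with $S=O(d/(\gamma^2\varepsilon))$ examples and $T=O(\gamma^{-2}\ln(1/\varepsilon))$ weak classifiers. The dictionary of Proposition~\ref{prop:size} has VC dimension at most $\log_2N$. Together with the lower bound of \cite{LR22}, this shows that for small $\gamma$ and $\varepsilon$ both $S$ and $T$ are optimal up to constants, whenever $d$ exceeds a constant times $\ln(1/\gamma)+\ln\ln(1/\varepsilon)$.

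\section{Discussion and future work}

We have shown that a plain sum of weak classifiers, trained through small quadratic binary programs, can have three properties at once.
\begin{enumerate}
\item Its worst-case error in weak-to-strong learning is optimal among all classifiers, and smaller than that of AdaBoost by a factor of order $\ln(\gamma^2S/d)$.
\item It uses the smallest number of weak classifiers that is possible in the worst case, up to a constant factor.
\item It needs $O(\gamma^{-2}\ln(e\gamma^2S/d))$ sequential boosting rounds.
\end{enumerate}
These are statements about orders of growth. The constants are large and have not been optimized, and we report no experiments. The total number of calls to the weak learner carries a factor $kK$ that AdaBoost does not have. We close with one extension and two open directions.

\topic{Quadratic loss with leading constant one}
In (\ref{eq:main}) the training loss is multiplied by a constant. If the quadratic loss is minimized exactly on each bag, Lemma~\ref{lem:half} gives a bound in expectation whose leading constant is one. Fix a scale $\theta>0$ and let $\mathcal L(f)=\E_P(f(x)/\theta-y)^2$, with infimum $\mathcal L^*$ over $\conv\Hc$.

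\begin{theorem}\label{thm:quad}
Let $f_A$ minimize $\sum_{s\in A}(f(x_s)/\theta-y_s)^2$ over $\conv\Hc$, with ties broken by a rule that depends only on the multiset of examples in $A$. Let $\bar f$ be the average of $f_A$ over all subsets $A$ of the $S$ training examples. For every distribution $P$,
\[
\E\,\mathcal L(\bar f)\le\left(\sqrt{\mathcal L^*}+2\kappa\sqrt{\frac d{\theta^2(S+1)}}\right)^2 .
\]
\end{theorem}

\begin{proof}
Fix $f^*\in\conv\Hc$ and $n=S+1$ examples. Apply Lemma~\ref{lem:half} with $\varphi(u)=|1-u/\theta|$ and $a=m$, and put $\rho^*_s=\varphi(y_sf^*(x_s))$. By the Cauchy--Schwarz inequality and the optimality of $f_A$,
\[
\E\sum_{s\in A}m_s\rho_s\le\Big(\E\sum_{s\in A}m_s^2\Big)^{1/2}\Big(\E\sum_{s\in A}(\rho^*_s)^2\Big)^{1/2}=\frac12\|m\|_2\|\rho^*\|_2 .
\]
Hence $\|m\|_2\le\|\rho^*\|_2+2\kappa\sqrt d/\theta$. Since $\varphi$ is convex, the average trained without example $s$ has quadratic loss at most $m_s^2$ on that example. Now draw the $n$ examples from $P$. Exchangeability gives $\E\,\mathcal L(\bar f)\le\E\|m\|_2^2/n$, while $\E\|\rho^*\|_2^2=n\mathcal L(f^*)$. The claim follows from Minkowski's inequality and an infimum over $f^*$.
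\end{proof}

To obtain a classifier of the form (\ref{eq:vote}), draw $T$ independent bags and sample one weak classifier from each $f_A$ according to its coefficients. At every input their average has mean $\bar f(x)$ and variance at most $1/T$. A mistake costs quadratic loss at least one, so the expected test error is at most the bound of Theorem~\ref{thm:quad} plus $1/(\theta^2T)$. The corresponding bound of Srebro, Sridharan and Tewari \cite{SST10} holds with high probability for a single empirical minimizer, but has a factor $\ln^3S$ multiplying $d$.

\topic{The role of the quantum solver}
Theorem~\ref{thm:main} needs no assumption on the spectral gap of an adiabatic evolution, since every answer of the solver is checked. It holds even for $Q=1$, so the statistical gain is due to the outer loop, and we claim no quantum speedup. An accepted answer can advance the inner loop by up to $\min\{Q,2/\gamma\}$ weak classifiers. It remains open for which data such answers exist, and whether quantum hardware finds them faster than classical search.

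\topic{Special dictionaries}
Our optimality statements concern the worst case over dictionaries of VC dimension $d$. For majorities of majorities, da Cunha, Larsen and Zou \cite{CLZ26} replace $d/\gamma^2$ by a scale-sensitive dimension that can be much smaller, for instance for decision stumps in few dimensions. Our proof does not give this refinement, and we do not know whether a single vote can attain it.

\end{document}
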